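\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[The two topologies on an affine ind-variety]
{On the two topologies on an affine ind-variety: a short proof of Stampfli's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\renewcommand{\AA}{{\mathbb A}}
\renewcommand{\aa}{\mathfrak a}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}

\begin{document}

\begin{abstract}
\name{Stampfli} proved that the topologies of \name{Shafarevich} and of
\name{Kambayashi} on an affine ind-variety $\varinjlim X_n$ differ if, at some
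point, the dimension of $X_n$ is unbounded and infinitely many $X_n$ are normal
or Cohen-Macaulay. We give a short proof. It rests on one lemma, in which a
derivation bounds the multiplicities of the zeros of $f^N+g$ independently of
$N$. The proof works over every algebraically closed field, and it uses
normality or the Cohen-Macaulay property only through equidimensionality.
\end{abstract}

\maketitle

\setcounter{subsection}{-1}

\subsection{Introduction}
Our ground field $k$ is algebraically closed. Its characteristic and its
cardinality are arbitrary.

Ind-varieties go back to \name{Shafarevich} \cite{Sh66}, \cite{Sh81}, who used
them to study groups such as the automorphism group of affine space. An affine
ind-variety $X=\varinjlim X_n$ is the union of a chain of affine varieties, each
closed in the next, and it has two natural topologies. The closed sets of
\name{Shafarevich}'s \emph{ind-topology} are the sets that meet every $X_n$ in a
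closed set. The closed sets of \name{Kambayashi}'s \emph{Zariski topology}
\cite{Ka96}, \cite{Ka03} are the sets cut out by regular functions on the whole
of $X$. An exercise in \name{Kumar}'s book (Exercise~4.1.E in \cite{Ku02}) shows
that the two notions disagree on $\AA^\infty=\varinjlim\AA^n$.
\name{Stampfli} \cite{St12} extended this to a large class of ind-varieties.
For $k$ uncountable and of characteristic zero, his main theorem, in the
stronger form of Proposition~1 in \cite{St12}, is the following

\begin{mainthm}
\label{A.thm}
Let $x$ be a point of an affine ind-variety $X=\varinjlim X_n$ with
$\dim_x X_n\to\infty$. Suppose that infinitely many of the local rings
$\OO_{X_n,x}$ are normal or Cohen-Macaulay or, more generally, satisfy
\name{Serre}'s condition $(S_2)$. Then some subset of $X$ is closed in the
ind-topology but not in the Zariski topology.
\end{mainthm}

The only earlier proof known to us is the one in \cite{St12}. It constructs
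functions $f_n\in\OO(X_n)$ vanishing at $x$ such that $f_{n+1}|_{X_n}=f_n^2$ and
$\OO_{X_n,x}/(f_n)$ is reduced, and it concludes with \name{Krull}'s Intersection
Theorem. Nearly all the work goes into reducedness. This takes compatible
\name{Noether} normalizations of the $X_n$, generic flatness and generic
smoothness for a family of hypersurfaces, \name{Serre}'s criterion for
reducedness, and a choice of parameters subject to infinitely many open
conditions. The two restrictions on $k$ enter at this stage.

We keep the idea, from \cite{Ku02} and \cite{St12}, of using hypersurfaces whose
equations restrict to higher and higher powers of one function $f$, and we end
with the same appeal to \name{Krull}'s theorem. Our observation is that the
hypersurfaces need not be reduced. We take equations $f^N+g$, and it suffices to
bound the multiplicities of their zeros independently of $N$. Such a bound comes
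from a derivation that kills $f$. (Bounding multiplicities by differentiating is
a classical device, familiar from the proof of the \name{Mason}--\name{Stothers}
theorem.) None of the tools just listed for reducedness is needed, and the
hypersurfaces are chosen independently of each other.

Section~\ref{def.sec} fixes the notation and states the textbook facts we use.
In Section~\ref{top.sec} we deduce Theorem~\ref{A.thm} from
Proposition~\ref{main.prop}, which makes no assumption on the singularities of
the $X_n$. As a by-product we obtain

\begin{maincor}
\label{B.cor}
Suppose that the varieties $X_n$ are irreducible or, more generally, have a
bounded number of irreducible components. Then the two topologies on the affine
ind-variety $X=\varinjlim X_n$ agree if and only if $X=X_n$ for some $n$.
\end{maincor}

\subsection{Conventions and notation}
\label{def.sec}
Varieties are reduced, but may be reducible. Let $X_1\subseteq X_2\subseteq\ldots$
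be closed embeddings of affine varieties. The \emph{affine ind-variety}
$X=\varinjlim X_n$ is the set $\bigcup_n X_n$ with the algebra
$\OO(X)=\varprojlim\OO(X_n)$ of \emph{regular functions} (see Section~1 of
\cite{St12} for the translation into the language of pro-affine algebras). By a
\emph{subvariety} of $X$ we mean a closed subset $Z$ of some $X_n$. The
restriction $\OO(X)\to\OO(Z)$ is surjective, because functions extend from $Z$
to $X_n$ and from each term of the filtration to the next. We write $V_Z(h)$ for
the zero set of a function $h$ on $Z$, and similarly for $X$.

A subset $Y\subseteq X$ is \emph{closed in the ind-topology} if each $Y\cap X_n$
is closed in $X_n$. It is \emph{closed in the Zariski topology} if it is the
common zero set of a subset of $\OO(X)$. Omitting finitely many $X_n$ changes
neither topology.

Let $A$ be a finitely generated $k$-algebra that is a domain, let $K$ be its
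field of fractions, and let $B$ be the integral closure of $A$ in $K$. We use
three standard facts.
\begin{enumerate}
\item[(a)] $B$ is a finitely generated $k$-algebra
(Theorem~3.9A, Ch.~I \cite{Ha77}).
\item[(b)] For every prime $\pp\subseteq B$ of height one, $B_\pp$ is a discrete
valuation ring, and $B$ is the intersection of these rings (Theorems~11.2
and~11.5 \cite{Ma86}). We denote the valuation by $v_\pp$. A non-zero element of
$B$ lies in only finitely many such $\pp$, as $B$ is Noetherian.
\item[(c)] The $k$-derivations $K\to K$ form a $K$-vector space of dimension at
least $\dim A$ (Theorem~8.6A, Ch.~II \cite{Ha77}).
\end{enumerate}

\subsection{Comparison of the two topologies}
\label{top.sec}
The statement behind Theorem~\ref{A.thm} is the following.

\begin{prop}
\label{main.prop}
Let $C$ be an irreducible subvariety of positive dimension of an affine
ind-variety $X=\varinjlim X_n$. Suppose that for every $n$ there is an
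irreducible subvariety $Z_n$ of $X$ with $C\subseteq Z_n\not\subseteq X_n$.
Then there is a set $Y\subseteq X$ with the following properties:
\begin{enumerate}
\item[i)] $Y$ is closed in the ind-topology and does not contain $C$,
\item[ii)] the closure of $Y$ in the Zariski topology contains $C$.
\end{enumerate}
\end{prop}

We need one lemma. Its point is that the exponent $e$ does not depend on $N$.

\begin{lem}
\label{exponent.lem}
Let $A$ be a finitely generated $k$-algebra that is a domain of dimension at
least $2$. Let $f\in A$ and let $\aa\subseteq A$ be a non-zero ideal. Then there
are $g\in\aa$ and $e\geq1$ such that the following holds for all $N\geq1$: the
element $h=f^N+g$ is non-zero, and $\varphi^e/h$ is integral over $A$ for every
$\varphi\in\sqrt{hA}$.
\end{lem}

\begin{proof}
Let $K$ and $B$ be as in Section~\ref{def.sec}. By (c) there is a $k$-derivation
$D\neq0$ of $K$ with $Df=0$. By (a) we can multiply $D$ by a common denominator
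of its values on generators of $B$, and so assume $D(B)\subseteq B$. Every
element of $K$ is a quotient of two elements of $\aa$, hence $Dg\neq0$ for some
$g\in\aa$. By (b) we can choose an integer $e$ with
\[
  e>v_\pp(Dg)\quad\text{for all primes $\pp\subseteq B$ of height one.}
\]

Now let $h=f^N+g$ and $\varphi\in\sqrt{hA}$. Then $Dh=Dg$, and in particular
$h\neq0$. By (b) it suffices to show $\varphi^e/h\in B_\pp$ for every $\pp$ of
height one. This is clear if $h\notin\pp$. If $h\in\pp$, write $h=ut^m$ with a
unit $u$ and a uniformizer $t$ of $B_\pp$. By the quotient rule $D$ preserves
$B_\pp$, so the identity
\[
  Dg=Dh=t^{m-1}(t\,Du+mu\,Dt)
\]
gives $m\leq v_\pp(Dg)+1\leq e$. Since $h\in\pp$ implies $\varphi\in\pp$, we get
$v_\pp(\varphi^e)\geq e\geq v_\pp(h)$.
\end{proof}

To prove the proposition, we fix a function $f$ and choose in each $Z_n$ a
hypersurface that meets $X_n$ only in zeros of $f$. The lemma lets us do this so
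that every function vanishing on the hypersurface becomes divisible by $f^n$ on
the normalization of $C$.

\begin{proof}[Proof of Proposition~\ref{main.prop}]
We may assume $C\subseteq X_1$. Choose $f\in\OO(X)$ that vanishes at some point
of $C$, but not on all of $C$. Since $C\subseteq Z_n\cap X_n\subsetneq Z_n$, we
have $\dim Z_n\geq2$, and the ideal of $Z_n\cap X_n$ in $\OO(Z_n)$ is non-zero.
Let $g_n$ and $e_n$ be given by Lemma~\ref{exponent.lem} for this ideal and for
$f|_{Z_n}$. Put
\[
  h_n=(f|_{Z_n})^{ne_n}+g_n,\qquad H_n=V_{Z_n}(h_n),\qquad
  Y=V_X(f)\cup\bigcup_{n\geq1}H_n .
\]

i) As $g_n$ vanishes on $Z_n\cap X_n$, we have $H_n\cap X_m\subseteq V_X(f)$
whenever $n\geq m$. Therefore
\[
  Y\cap X_m=\bigl(V_X(f)\cup H_1\cup\ldots\cup H_{m-1}\bigr)\cap X_m ,
\]
which is closed in $X_m$. The case $m=1$ shows that $Y\cap C=V_C(f)\neq C$.

ii) Let $\varphi\in\OO(X)$ vanish on $Y$. We must show that it vanishes on $C$.
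By the Nullstellensatz, $\varphi|_{Z_n}$ lies in the radical of $h_n\OO(Z_n)$.
So the lemma yields an equation
\[
  \varphi^{re_n}+a_1h_n\varphi^{(r-1)e_n}+\ldots+a_rh_n^r=0
  \quad\text{on $Z_n$},
\]
with $r\geq1$ and $a_i\in\OO(Z_n)$. Denote restriction to $C$ by a bar. Then
$\bar h_n=\bar f^{\,ne_n}\neq0$. Restricting the equation to $C$ and dividing by
$\bar h_n^{\,r}$, we see that $\bar\varphi/\bar f^{\,n}$ belongs to the integral
closure $R$ of $\OO(C)$ in its field of fractions. This holds for all $n$. The
ring $R$ is a Noetherian domain by (a). The element $\bar f$ has a zero on $C$,
so by lying over it is not a unit of $R$. Hence \name{Krull}'s Intersection
Theorem (Theorem~8.10 \cite{Ma86}) gives
$\bar\varphi\in\bigcap_n\bar f^{\,n}R=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A.thm}]
For infinitely many $n$, all irreducible components of $X_n$ through $x$ have
dimension $\dim_xX_n$. Indeed, a normal local ring is a domain, and a
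Cohen-Macaulay local ring is equidimensional (Theorem~17.3 \cite{Ma86}). More
generally, a catenary Noetherian local ring with $(S_2)$ is equidimensional
(Corollary~5.10.9 \cite{Gr65}, which is used in the same way in \cite{St12}).

Let $C$ be an irreducible subvariety of positive dimension through $x$. For each
large $n$ as above, $C$ lies in an irreducible component of $X_n$. This component
passes through $x$, so its dimension is $\dim_xX_n$. These dimensions are
unbounded, hence no single $X_m$ contains all of these components, and
Proposition~\ref{main.prop} applies.
\end{proof}

\begin{rem}
An automorphism of the ind-variety $X$ is a homeomorphism for the Zariski
topology. So in Theorem~\ref{A.thm} no automorphism can carry one of the two
topologies to the other. This is the last assertion of Proposition~1 in
\cite{St12}.
\end{rem}

The first example shows the construction in its simplest form. It also shows
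that Proposition~\ref{main.prop} applies in bounded dimension.

\begin{exa}
Give $\AA^\infty$ the coordinates $x_0,x_1,\ldots\,$. Let $C$ be the $x_0$-axis,
let $P_n$ be the $(x_0,x_n)$-plane and put $X_n=P_1\cup\ldots\cup P_n$. The curve
$V_{P_n}(x_0^n+x_n)$ meets the other planes only in the origin, so the union $Y$
of these curves is closed in the ind-topology, and $Y\cap C=\{0\}$. If a regular
function vanishes on $Y$, then its restriction to $C$ is divisible by every
$x_0^n$, and thus is zero.
\end{exa}

The second example shows that the condition $\dim_xX_n\to\infty$ alone is not
enough in Theorem~\ref{A.thm}.

\begin{exa}
Let $X_n$ be the union of the summands in $E_1\oplus\ldots\oplus E_n$, where
$E_i=k^i$. A regular function on $X$ is a sequence of polynomials
$\varphi_i\in\OO(E_i)$ with a common value at $0$. Let $Y$ be closed in the
ind-topology and let $p\in E_m\setminus Y$. Choose $\varphi_m$ vanishing on
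$Y\cap E_m$ but not at $p$. If $0\in Y$, put $\varphi_i=0$ for $i\neq m$. If
$0\notin Y$, choose for $i\neq m$ a polynomial $\varphi_i$ vanishing on
$Y\cap E_i$ with $\varphi_i(0)=\varphi_m(0)$. In both cases we get a regular
function that vanishes on $Y$ but not at $p$. So the two topologies agree,
although $\dim_0X_n=n$.
\end{exa}

It remains to prove the corollary from the introduction.

\begin{proof}[Proof of Corollary~\ref{B.cor}]
If $X=X_n$, both topologies are the usual one. Conversely, suppose that they
agree. Then $X$ has no infinite chain $C_1\subsetneq C_2\subsetneq\ldots$ of
irreducible subvarieties, since otherwise Proposition~\ref{main.prop} would
apply to $C=C_2$. Hence $X$ is the union of its maximal irreducible
subvarieties. Each of these is an irreducible component of $X_n$ for all large
$n$, so by assumption there are only finitely many. Thus one $X_n$ contains them
all.
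\end{proof}

\begin{thebibliography}{Kam03}

\bibitem[Gro65]{Gr65}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. IV. \'Etude
locale des sch\'emas et des morphismes de sch\'emas. II}, Inst. Hautes \'Etudes
Sci. Publ. Math. \textbf{24} (1965).

\bibitem[Har77]{Ha77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics,
vol.~52, Springer, 1977.

\bibitem[Kam96]{Ka96}
T.~Kambayashi, \emph{Pro-affine algebras, ind-affine groups and the Jacobian
problem}, J. Algebra \textbf{185} (1996), 481--501.

\bibitem[Kam03]{Ka03}
T.~Kambayashi, \emph{Some basic results on pro-affine algebras and ind-affine
schemes}, Osaka J. Math. \textbf{40} (2003), 621--638.

\bibitem[Kum02]{Ku02}
S.~Kumar, \emph{Kac-Moody groups, their flag varieties and representation
theory}, Progress in Mathematics, vol.~204, Birkh\"auser, 2002.

\bibitem[Mat86]{Ma86}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced
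Mathematics, vol.~8, Cambridge University Press, 1986.

\bibitem[Sha66]{Sh66}
I.~R. Shafarevich, \emph{On some infinite-dimensional groups}, Rend. Mat. e
Appl. (5) \textbf{25} (1966), 208--212.

\bibitem[Sha81]{Sh81}
I.~R. Shafarevich, \emph{On some infinite-dimensional groups. II}, Izv. Akad.
Nauk SSSR Ser. Mat. \textbf{45} (1981), 214--226.

\bibitem[Sta12]{St12}
I.~Stampfli, \emph{On the topologies on ind-varieties and related
irreducibility questions}, J. Algebra \textbf{372} (2012), 531--541;
arXiv:1109.4088.

\end{thebibliography}

\end{document}
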